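\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.45in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{notation}[lemma]{Notation}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\proofend}{\hfill$\Box$\smallskip}

\begin{document}

\title[An elementary proof of a vanishing theorem]{An elementary proof of a vanishing theorem for equivariant distributions on spherical spaces}
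\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aizenbud and Gourevitch that a non-zero Whittaker-equivariant eigendistribution on a split real reductive group cannot be supported on the non-open double cosets of a Borel subgroup and a spherical subgroup.

The original proof stratifies the group and applies the integrability theorem for $D$-modules. Ours rests on the Leibniz rule and on the fact that distributions have locally finite order. It uses only the Casimir element, and needs no equivariance under the spherical subgroup.

As a by-product we show that the support of such a distribution is Zariski dense.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

In this note we give an elementary proof of the following theorem of Aizenbud and Gourevitch. Throughout, $G$ is a split real reductive group, $B\subset G$ is a Borel subgroup with unipotent radical $U$, and $\psi$ is a non-degenerate character of $U$. We write $\fz$ for the center of the enveloping algebra $\cU(\fg)$.

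\begin{introtheorem}[{\cite[Theorem A]{AG}}]\label{thm:main}
Let $H\subset G$ be a spherical subgroup, $\chi$ be a character of $H$, and $Z\subset G$ be the union of the $B\times H$-double cosets that are not open. If a $\fz$-eigen $(U\times H,\psi\times\chi)$-equivariant distribution $\xi$ on $G$ is supported in $Z$, then $\xi=0$.
\end{introtheorem}

We deduce it from a statement in which $H$ does not appear. Fix a split Cartan subalgebra $\ft\subset\fb$, and let $\fg$ act on functions through left translations. Let $\cR$ be the linear span of those real analytic functions on $G$ that are eigenvectors of $\ft$.

\begin{introtheorem}\label{thm:supp}
Let $\xi$ be a distribution on $G$ that is $(U,\psi)$-equivariant on the left and is an eigenvector of the Casimir element. If $f\in\cR$ vanishes on $\Supp\xi$, then $f$ vanishes on every connected component of $G$ that meets $\Supp\xi$.
\end{introtheorem}

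The proof in \cite{AG} stratifies $G$, using the finiteness of the set of double cosets and a subdivision of each coset. Some strata are treated by Shalika's transversality method. The others are treated by bounding the singular support and applying the integrability theorem \cite{Gab}. We work instead with the functions that vanish on $\Supp\xi$. One short computation, Lemma \ref{lem:key}, then replaces both methods, and neither a stratification nor any geometry of the non-open cosets is needed.

\subsection{Zariski density of the support}

Suppose that $G$ is the group of real points of a connected split reductive algebraic group. Then all regular functions lie in $\cR$, and a regular function that vanishes on a non-empty open subset of $G$ is zero. Thus Theorem \ref{thm:supp} has the following consequence.

\begin{introcor}
For such $G$, every non-zero distribution $\xi$ as in Theorem \ref{thm:supp} has Zariski dense support.
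\end{introcor}

In particular, a non-zero spherical Bessel distribution stays non-zero on every non-empty Zariski open set. For the set $G\setminus Z$ this is \cite[Corollary B]{AG}.

\subsection{Related results}

The group case of Theorem \ref{thm:main} is due to Shalika \cite[\S 2]{Shal}. The equation \eqref{eq:Cas} that we extract from the Casimir element comes from his work, and is also the starting point of \cite{AG}. From \cite{AG} we keep the idea of using the torus to separate the simple roots in this equation.

Lemma \ref{lem:key} is a variant of known arguments on distributions supported in a submanifold, with the submanifold replaced by a single function whose zero set may be singular. Part \eqref{it:first} corresponds to Shalika's transversality argument, see also the transverse symbol of Kolk and Varadarajan \cite{KV}. Part \eqref{it:second} corresponds to the use of a second order symbol by Jiang, Sun and Zhu \cite[\S\S 2.1, 3.1]{JSZ}. Taking Lie brackets of vector fields tangent to a support goes back to Bony's work on sums of squares \cite{Bon}. What we add is the observation that these elementary arguments suffice, once they are applied to the space of functions vanishing on the support.

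Non-archimedean analogs of Theorem \ref{thm:main} are proved in \cite{AGK}, and the $D$-modules arising in the group case are studied in \cite{Li}. An extension to quasi-split real groups is due to Lu \cite{Lu}, a paper that we know only indirectly. We treat split groups only, since our argument uses that the invariant form is positive definite on $\ft$.

\section{Preliminaries}

\subsection{Conventions}

\begin{itemize}
\item Functions and distributions are complex valued. A distribution on a manifold $M$ is a continuous functional on $C_c^\infty(M)$, with no growth condition. A vector field $X$ acts by $(X\xi)(\varphi)=-\xi(X\varphi)$, so that the Leibniz rule $X(f\xi)=(Xf)\xi+fX\xi$ holds for smooth $f$.
\item Gothic letters stand for real Lie algebras. We do not assume that $G$ is linear or connected.
\item An element $X\in\fg$ acts as the real vector field
$(Xf)(x)=\frac{d}{ds}\big|_{s=0}f(\exp(-sX)x)$.
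A $(U,\psi)$-equivariant distribution $\xi$ has $U$-invariant support and satisfies $X\xi=d\psi(X)\xi$ for $X\in\fu$.
\item Non-degeneracy of $\psi$ means that $d\psi$ is non-zero on each simple root space. We do not assume that $\psi$ is unitary.
\item Of the sphericity of $H$ we use only that some $B\times H$-double coset is open.
\item We let $\fz$ act through left translations. Right translations give the same algebra of operators on each connected component of $G$. Since our proof can be applied to one component at a time, this choice does not matter.
\end{itemize}

\subsection{Functions that vanish on the support of a distribution}

Let $\xi$ be a distribution on a manifold $M$, and let $f\in C^\infty(M)$ vanish on $\Supp\xi$. We start with a textbook fact.

\begin{lemma}[{cf. \cite[Theorem 2.3.3]{Hor}}]\label{lem:order}
Every point of $M$ has a neighborhood on which $f^n\xi=0$ for some $n\geq 1$.
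\end{lemma}

\begin{proof}
Take a coordinate neighborhood on which $\xi$ has finite order, and let $n$ exceed this order. Let $h\in C_c^\infty(\bC)$ be equal to $z^n$ near $0$. For $\eps>0$ the function $\eps^nh(f/\eps)$ equals $f^n$ near $\Supp\xi$. As $\eps\to0$, it tends to zero locally uniformly together with its derivatives of order less than $n$. Hence $\xi(f^n\varphi)=\xi(\eps^nh(f/\eps)\varphi)\to0$ for every test function $\varphi$ on this neighborhood.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $P\xi=0$, where $P=\sum_{i=1}^rX_i^2+Y+c$, the $X_i$ are real vector fields, $Y$ is a complex vector field, and $c\in\bC$. Then:
\begin{enumerate}[(i)]
\item \label{it:second} The functions $X_1f,\dots,X_rf$ vanish on $\Supp\xi$.
\item \label{it:first} If $X_if\in\bC f$ for all $i$, then $Yf$ vanishes on $\Supp\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in\Supp\xi$. By Lemma \ref{lem:order} there is a least $k\geq0$ such that $f^{k+1}\xi=0$ near $p$. Then $p\in\Supp(f^k\xi)$, so any smooth function that annihilates $f^k\xi$ near $p$ vanishes at $p$.

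For any smooth $g$, the Leibniz rule gives
$$gP\xi=P(g\xi)-2\sum_iX_i\big((X_ig)\xi\big)+\Big(\sum_iX_i^2g-Yg\Big)\xi.$$
Therefore, if $g$ and all the $X_ig$ are smooth multiples of $f^{k+1}$, then
\begin{equation}\label{eq:Leib}
\Big(\sum_iX_i^2g-Yg\Big)\xi=0\quad\text{near }p.
\end{equation}

\eqref{it:second} Treating the real and imaginary parts separately, we may assume that $f$ is real. Take $g=f^{k+2}$. Modulo multiples of $f^{k+1}$, the function in \eqref{eq:Leib} equals $(k+2)(k+1)f^k\sum_i(X_if)^2$. Thus $\sum_i(X_if)^2$ vanishes at $p$, and hence so does each of the real functions $X_if$.

\eqref{it:first} Take $g=f^{k+1}$. Now $X_ig$ and $X_i^2g$ are scalar multiples of $g$, so \eqref{eq:Leib} reads $(k+1)(Yf)f^k\xi=0$ near $p$. Thus $Yf$ vanishes at $p$.
\end{proof}

\section{Proof of the main results}

\subsection{Sketch of the proof}

Let $J$ be the space of functions in $\cR$ that vanish on $\Supp\xi$. It is stable under $\fu$ by equivariance. The two parts of Lemma \ref{lem:key}, applied to the Casimir element, show that it is also stable under $\ft$ and under the negative simple root vectors. So $J$ is stable under $\fg$, and its elements vanish to infinite order on $\Supp\xi$. This gives Theorem \ref{thm:supp}. Theorem \ref{thm:main} follows because $Z$ lies in the zero set of a determinant that belongs to $\cR$.

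\subsection{Notation and lemmas}

\begin{notation}$\,$
\begin{itemize}
\item Let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots and simple roots determined by $\ft\subset\fb$.
\item Extend the Killing form of $[\fg,\fg]$ to an invariant form $\kappa$ on $\fg$ that is positive definite on the center. Since all roots are real on $\ft$, the form $\kappa$ is positive definite on $\ft$. Let $X_1,\dots,X_r$ be an orthonormal basis of $\ft$.
\item Choose root vectors $E_\alpha\in\fg$, $\alpha\in\Phi$, with $\kappa(E_\alpha,E_{-\alpha})=1$. The Casimir element is then
$$C=\sum_{i=1}^rX_i^2+X_0+2\sum_{\alpha\in\Phi^+}E_{-\alpha}E_\alpha\in\fz,\qquad\text{where }X_0:=\sum_{\alpha\in\Phi^+}[E_\alpha,E_{-\alpha}]\in\ft.$$
\end{itemize}
\end{notation}

The theorems follow from two lemmas, which we prove in \S\ref{subsec:stable} and \S\ref{subsec:det}.

\begin{lemma}\label{lem:stable}
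For $\xi$ as in Theorem \ref{thm:supp}, the space $J:=\{f\in\cR \mid f|_{\Supp\xi}=0\}$ is $\fg$-stable.
\end{lemma}

\begin{lemma}\label{lem:det}
For $Z$ as in Theorem \ref{thm:main}, there is a function $f\in\cR$ that vanishes on $Z$ and is not identically zero on any connected component of $G$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:supp}}

Let $\xi$ and $f$ be as in Theorem \ref{thm:supp}, and let $p\in\Supp\xi$. By Lemma \ref{lem:stable} we have $(Df)(p)=0$ for all $D\in\cU(\fg)$, that is, the Taylor series of $f$ at $p$ is zero. Being analytic, $f$ vanishes on the connected component of $p$. This proves Theorem \ref{thm:supp}.

Now let $\xi$ be as in Theorem \ref{thm:main}. The function of Lemma \ref{lem:det} vanishes on $\Supp\xi$. By Theorem \ref{thm:supp}, no connected component of $G$ meets $\Supp\xi$, so $\xi=0$.
\proofend

\subsection{Proof of Lemma \ref{lem:stable}}\label{subsec:stable}

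The space $\cR$ is the direct sum of its $\ft$-weight spaces. It is $\fg$-stable, since $E_\alpha$ shifts weights by $\alpha$. As $\Supp\xi$ is $U$-invariant, we have $\fu J\subset J$.

Write $C\xi=\lambda\xi$. For $\alpha\in\Phi^+$ we have $E_\alpha\xi=d\psi(E_\alpha)\xi$, and $d\psi(E_\alpha)\neq0$ exactly when $\alpha$ is simple. Hence
\begin{equation}\label{eq:Cas}
\Big(\sum_{i=1}^rX_i^2+Y-\lambda\Big)\xi=0,\qquad\text{where }Y:=X_0+2\sum_{\alpha\in\Delta}d\psi(E_\alpha)E_{-\alpha}.
\end{equation}
Lemma \ref{lem:key}\eqref{it:second} now gives $\ft J\subset J$. Consequently, $J$ contains the weight components of each of its elements.

Let $f\in J$ have weight $\mu$. By Lemma \ref{lem:key}\eqref{it:first},
$$Yf=\mu(X_0)f+2\sum_{\alpha\in\Delta}d\psi(E_\alpha)E_{-\alpha}f\in J.$$
The summands lie in distinct weight spaces, of weights $\mu$ and $\mu-\alpha$ for $\alpha\in\Delta$, so each of them belongs to $J$. Since $d\psi(E_\alpha)\neq0$ and $J$ is spanned by weight vectors, we get $E_{-\alpha}J\subset J$ for all $\alpha\in\Delta$. Finally, $\fu$, $\ft$ and these $E_{-\alpha}$ generate the Lie algebra $\fg$.
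\proofend

\subsection{Proof of Lemma \ref{lem:det}}\label{subsec:det}

The map $(b,h)\mapsto bxh$ has constant rank, so $BxH$ is open if and only if $\fb+\Ad(x)\fh=\fg$. Pick $x_0$ with $Bx_0H$ open, and a subspace $\fh_0\subset\fh$ with $\fg=\fb\oplus\Ad(x_0)\fh_0$. Fix bases of $\fh_0$ and $\fg/\fb$, and define
$$f(x):=\det\Big(\fh_0\xrightarrow{\ \Ad(x)\ }\fg\longrightarrow\fg/\fb\Big).$$
This function is analytic, it vanishes on $Z$, and $f(x_0)\neq0$. For $n$ in the normalizer $N_G(\fb)$ we have
$$f(nx)=\det\big(\Ad(n)|_{\fg/\fb}\big)f(x).$$
In particular $f$ is an eigenvector of $\ft$, so $f\in\cR$. Also, $f$ has no zeros on $N_G(\fb)x_0$. This set meets every connected component of $G$, because all minimal parabolic subalgebras of $\fg$ are conjugate under the identity component of $G$ (see \cite[\S VI.5]{Kna}).
\proofend

\end{document}
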